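\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,enumerate,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\inte}{{\rm int}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\First}{\texttt{First}}
\newcommand{\Direct}{\texttt{Direct}}

\begin{document}

\title{Minimum Diffuse Reflection Paths in a Simple Polygon\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a path with the minimum number of \emph{diffuse reflections} between two points in a simple polygon with $n$ vertices in general position can be computed in $n\log^{O(1)}n$ expected time on a real RAM. The best previous bound was $O(n^9)$, and the known 3-approximation takes quadratic time. Within the same time bound, we build a structure that describes the illuminated part of the boundary after any number of reflections and answers queries in polylogarithmic expected time.
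\end{abstract}

\section{Introduction}

A matte wall sends the light that reaches it in every direction. In a simple polygon $P$ with such walls, light travels along \emph{diffuse reflection paths}. These are the polygonal paths that turn only in the relative interiors of edges of $P$, and whose links lie in $\inte(P)$ apart from their endpoints. The turning points are called \emph{reflections}. The basic algorithmic problem in this model is to connect a light source $s$ to a target $t$ with as few reflections as possible. We solve it in optimal time up to polylogarithmic factors. Throughout, $\Ot(\cdot)$ hides a factor $\log^c n$ for an absolute constant $c$.

\begin{theorem}\label{thm:path}
Let $P$ be a simple polygon with $n$ vertices, no three collinear, and let $s,t\in\inte(P)$. A diffuse reflection path from $s$ to $t$ with the minimum number of reflections can be computed in $\Ot(n)$ expected time.
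\end{theorem}

The model of computation is the real RAM. The output is always correct, and the expectation is over the random choices of the algorithm.

The algorithm solves a single-source problem. Let $V_k(s)$ be the set of points that light from $s$ reaches with at most $k$ reflections. Already $V_1(s)$ can have $\Omega(n^2)$ vertices~\cite{ADD+98}, so these regions are too large to be written down. Their traces on the boundary, however, have a small implicit description for all $k$ at once.

\begin{theorem}\label{thm:map}
For $P$ and $s$ as above, a data structure of size $\Ot(n)$ can be built in $\Ot(n)$ expected time that answers the following query in $\Ot(1)$ expected time. Given an integer $k\geq0$ and an open subsegment $J$ of an edge of $P$, report the two extreme points of $\cl(V_k(s)\cap J)$, or report that this set is empty.
\end{theorem}

\paragraph{Motivation and Related Work.}
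If a path may turn anywhere in $P$, the number of turns can be minimized in linear time~\cite{S86}. The reason is that the region reachable with $k$ links is simply connected, and a single chord separates it from the target. When turns are confined to the walls, this structure disappears. The region $V_k(s)$ can have holes~\cite{BPS04}, an optimal path may cross itself~\cite{BGG+13}, and a wall can carry many separate lit intervals.

Prasad, Pal, and Dey~\cite{PPD98} computed $V_k(s)$ in time exponential in $k$. Aronov, Davis, Iacono, and Yu~\cite{ADIY06} bounded its complexity by $O(n^9)$ for all $k$. The resulting $O(n^9)$ time bound is the best one recorded for minimum diffuse reflection paths~\cite{FTW16,KLPS17}. Ghosh et al.~\cite{GGM+12} found a 3-approximation in $O(n^2)$ time. Bishnu et al.~\cite{BGG+13} optimized over a restricted class of paths in $O(n^3)$ time, and stated as open the problem of finding an algorithm of low polynomial degree for unrestricted paths. Theorem~\ref{thm:path} settles that problem for polygons in general position.

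On the extremal side, $\lfloor n/2\rfloor-1$ reflections suffice to light $\inte(P)$ from any source~\cite{BCF+16}. Fox-Epstein, T\'oth, and Winslow~\cite{FTW16}, whose paper is our starting point, proved that $\lfloor (n-2)/4\rfloor$ suffice from a well-chosen source. Both papers work with simply connected subsets of $V_k(s)$, which do not determine exact distances. Kostitsyna et al.~\cite{KLPS17} showed that the path problem is NP-hard in polygons with holes. They also showed that a single reflection point may need $\Omega(n\log n)$ bits even in a simple polygon, so the choice of the real RAM matters here, as it does for link paths.

\paragraph{Proof Technique.}
We propagate the light one reflection at a time, and work on each edge for only a constant number of rounds. The difficulty is that a pattern of many lit intervals can be copied into many side rooms, or carried through many rounds.

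Our main geometric tool is Lemma~\ref{lem:lip}. Fix a vertex $\tau$. A point that sees only a narrow part of a wall either looks toward $\tau$, or also sees one particular end of one particular edge, which we call a \emph{lip}. If the lip is lit, the pattern on the wall matters only to observers who look toward $\tau$. If the lip is dark, the pattern was produced only by sources that look toward $\tau$. In both cases the pattern follows a single chain of edges and does not branch.

We apply this dichotomy to $O(\log n)$ vertices per edge, chosen from a balanced decomposition of $P$ (Sections~\ref{sec:prelim} and~\ref{sec:lips}). Along every chain a certain \emph{rank}, which takes $O(\log n)$ values, is monotone. While the rank stays constant, whole patterns move by a few operations on search trees (Section~\ref{sec:alg}). Changes of rank pay for the remaining work (Section~\ref{sec:time}).

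Several auxiliary ideas are borrowed. Edges that see each other are first lit within three rounds of each other, which is the basis of the approximation in~\cite{GGM+12}. Lemmas~\ref{lem:pair} and~\ref{lem:family} adapt the duality of Chazelle and Guibas~\cite{CG89}, hereditary segment trees~\cite{CEGS94}, and the compact visibility graphs of Agarwal et al.~\cite{AAAS94}. Composing fractional linear projections is a standard device for link paths~\cite{ABO+89,AMS95}.

\section{Preliminaries}\label{sec:prelim}

We assume $n\geq 4$. Edges are relatively open. Each edge is ordered counterclockwise along $\partial P$, and the words \emph{left}, \emph{right}, $\inf$, and $\sup$ refer to this order. An \emph{interval} is a nonempty open subsegment of an edge. A \emph{prefix} (\emph{suffix}) of an interval is a subinterval with the same left (right) endpoint. We write $X\Subset Y$ if $X\neq\emptyset$ and $\cl(X)\subset Y$. If $S$ is a finite union of intervals on one edge, a \emph{first piece} of $S$ is any interval in $S$ with left endpoint $\inf S$. A \emph{last piece} is defined symmetrically.

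Two points \emph{see} each other if the open segment between them lies in $\inte(P)$. For a point, a set, or a family of intervals $X$, let $V(X)$ be the set of points on edges that see some point of $X$. Two sets see each other if they contain points that do. Visibility between points on edges is an open relation. Hence $V(X)$ does not change when finitely many points are deleted from a union of intervals $X$, and we do not distinguish unions of intervals that differ in finitely many points.

A point on an edge is \emph{generic} if it lies on no line through two vertices other than the line of its own edge. All but finitely many points are generic. By openness, a sequence of points in which consecutive points see each other can be perturbed into a generic one.

\begin{lemma}\label{lem:basic}
Let $e$ and $e'$ be edges.
\begin{enumerate}[(i)]\itemsep0pt
\item If $X$ is a point or an interval of $e$, then $V(X)\cap e'$ is empty or an interval.
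\item As $x$ moves right through $V(e')\cap e$, both endpoints of $V(x)\cap e'$ move weakly right.
\item Any two points of $e$ see a common point on another edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x\leq x'$ lie on $e$ and $y\leq y'$ on $e'$. If $x$ sees $y'$ and $x'$ sees $y$, the four points span a convex quadrilateral, possibly degenerate, in $P$. Then every point of $[x,x']$ sees every point of $[y,y']$. If $x$ sees $y$ and $x'$ sees $y'$, and the four points are distinct, the two chords cross. Rotating a chord about the crossing shows that every point of $[y,y']$ sees some point of $[x,x']$. These two facts give (i) and (ii).

For (iii), let $x<x'$. Shoot a ray from $x'$ that avoids all vertices and deviates from the direction $\overrightarrow{xx'}$ by a small angle into $P$. Let it hit $\partial P$ at $q$. For a small enough angle, $q$ is closer to the line of $e$ than any vertex off that line. So the triangle $xx'q$ contains no vertex. No edge crosses $xx'$ or $x'q$, and thus $x$ sees $q$.
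\end{proof}

\subsection{Roots and Atoms}

Split $P$ recursively by diagonals into triangles, so that the recursion has depth $O(\log n)$~\cite{C82}. For an edge $e$, consider the subpolygons that contain $e$, from the largest to the smallest. List the endpoints of the diagonals that split them, using a fixed order for the two endpoints of each diagonal. The resulting $O(\log n)$ vertices $\tau_1(e),\tau_2(e),\ldots$ are the \emph{roots} of $e$, and of every point or interval on $e$. The first root is the same for all edges, and we call it $\rho$. At least one root of $e$ is an endpoint of $e$. A boundary arc cannot pass from one side of a diagonal to the other without meeting an endpoint of the diagonal. This gives the following property.
\begin{enumerate}
\item[$\mathbf{H}$] If an arc of $\partial P$ meets the edges $e$ and $e'$ and avoids $\tau_1(e),\ldots,\tau_{i-1}(e)$, then $\tau_j(e')=\tau_j(e)$ for all $j\leq i$.
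\end{enumerate}

We now cut the edges at two kinds of points. First, for each root $\tau$ of an edge, we cut the edge wherever the shortest path map of $\tau$ subdivides it. Second, we extend both edges at each reflex vertex into $P$ and cut where the extensions hit $\partial P$. The resulting intervals are the \emph{atoms}. The shortest path map of $\tau$ is needed only in the subpolygon whose diagonal gave rise to $\tau$, where it has linear size and can be computed in linear time after triangulation~\cite{GHL+87}. So there are $N=O(n\log n)$ atoms, and they can be found in $\Ot(n)$ time. Every interval that the algorithm handles lies in an atom.

For an atom $\sigma$ and a root $\tau$ of $\sigma$, the geodesics from all points of $\sigma$ to $\tau$ meet the same vertex of $P$ first. This vertex $w_\tau(\sigma)$, which may be $\tau$, is the \emph{$\tau$-pivot} of $\sigma$.

\subsection{Direct Visibility Between Intervals}

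We use ray shooting in $P$, which takes $O(\log n)$ time per query after linear preprocessing~\cite{HS95}. Infinitesimal displacements of points and rays are simulated symbolically.

Two edges of the same triangle of the decomposition see each other entirely. Any other two edges are separated by a diagonal $pq$. Suppose that $pq$ is vertical with $p$ on top. Describe a chord crossing $pq$ by the height $u$ of the crossing and by its slope. For an interval $X$ in an atom $\sigma$ on one side of $pq$, let $R(X)$ be the set of such chords that end in $X$. If $w_p(\sigma)=w_q(\sigma)$, this set is empty. Otherwise it consists of the lines that meet $X$, pass below $w_p(\sigma)$, and pass above $w_q(\sigma)$. All of these arrive at $X$ from the same side. So $R(X)$ is an open convex polygon, possibly unbounded, with at most four sides. Intervals $X$ and $J$ on opposite sides of $pq$ see each other if and only if $R(X)\cap R(J)\neq\emptyset$.

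\begin{lemma}\label{lem:pair}
In $\Ot(1)$ time we can compute $V(f)\cap\sigma$ for two given atoms $\sigma$ and $f$. If it is nonempty, we can also compute continuous nondecreasing maps $\lo,\hi\colon\cl(\sigma)\to\cl(f)$, each with $O(1)$ fractional linear or constant pieces, such that
\[V(X)\cap f=(\lo(\inf X),\hi(\sup X))\]
for every point or interval $X\subseteq\sigma$ that sees $f$.
\end{lemma}
\begin{proof}
The chords between $\sigma$ and $f$ form the convex polygon $R(\sigma)\cap R(f)$, which has at most eight sides. Each side consists of lines through a fixed point, and projection through a point is fractional linear. This describes the endpoints of $V(x)\cap f$ for $x\in V(f)\cap\sigma$. They are monotone by Lemma~\ref{lem:basic}. Extend both maps by constants to the rest of $\cl(\sigma)$.
\end{proof}

\begin{lemma}\label{lem:family}
A family $E$ of $m\leq n^{O(1)}$ intervals can be preprocessed in $\Ot(m)$ time so that the following queries take $\Ot(1)$ expected time.
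\begin{enumerate}[(i)]\itemsep0pt
\item Given an interval $J$, find a first (last) piece of $V(E)\cap J$, if there is one.
\item Given an atom $f$, find a prefix of $f$ that lies in $V(E)$ and contains every prefix of the form $V(X)\cap f$ with $X\in E$, if there is such an $X$. The same holds for suffixes.
\end{enumerate}
If the members of $E$ are disjoint, we can also report the members that see $J$ and have not been reported before, in $\Ot(1)$ time per query plus $\Ot(m)$ in total.
\end{lemma}
\begin{proof}
Replace the members in each atom by the components of their union, so that they are disjoint. We construct \emph{canonical subsets} of $E$, of total size $\Ot(m)$, such that the members that see $J$ form a union of $\Ot(1)$ canonical subsets, found in $\Ot(1)$ time. Each interval is involved with $O(\log n)$ diagonals. So it suffices to treat one diagonal, with the members on one side and $J$ on the other.

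Draw the parameter plane with $u$ horizontal. Cut each $R(X)$ into $O(1)$ trapezoids by vertical lines, and build a segment tree on their $u$-ranges. Each node corresponds to a vertical slab. A trapezoid is \emph{long} at the $O(\log n)$ nodes where the tree stores it, and \emph{short} at their proper ancestors. Cut $R(J)$ in the same way, and search the tree with each of its trapezoids $Q$. Every trapezoid that meets $Q$ does so either in the slab of a visited node where it is long, or in one of the maximal slabs spanned by $Q$, at whose node it is short.

The long trapezoids of a node are disjoint and span its slab. Those that meet $Q$ within the slab are therefore consecutive in vertical order, and binary search finds them.

Now let $Q$ span the slab. A short trapezoid, clipped to the slab, meets $Q$ if and only if it has a point above the lower side of $Q$ and a point below the upper side. It suffices to test interior points infinitesimally close to its corners, including corners at infinity. Along a vertical line of the parameter plane, the chord rotates about a point of the diagonal, so its endpoint on the side of $J$ moves monotonically along $\partial P$. Each test thus compares the endpoint of a fixed chord with an endpoint of $J$. We find the endpoints of these chords in advance by ray shooting and keep the two extreme ones as keys. The query becomes a two-dimensional range query on the keys. Range trees now supply canonical subsets in both cases.

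For reporting, scan each canonical subset only the first time it appears. For (i), pick a random entry $X$ from the canonical subsets returned for $J$, replace $J$ by its part to the left of $V(X)\cap J$, and repeat until no member sees what remains. The last set $V(X)\cap J$ found is a first piece. A member appears in $\Ot(1)$ of the returned subsets. Hence each repetition halves the number of remaining members with probability at least $1/\log^{O(1)}n$, and $\Ot(1)$ repetitions suffice in expectation. For (ii), build the same structure on each canonical subset. This represents the members that see both an infinitesimal prefix of $f$ and the part of $f$ beyond the best prefix found so far. Sample from them in the same way.
\end{proof}

\section{Pockets and Lips}\label{sec:lips}

Let $x$ be a generic point. The points $y\in\partial P$ with $xy\not\subset P$ form finitely many open arcs, the \emph{pockets} of $x$. One end of a pocket is a reflex vertex $w$. The other end is the point $g$ where the ray $\overrightarrow{xw}$ hits an edge beyond $w$, and $x$ sees the points of that edge next to $g$ outside the pocket.

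For a root $\tau$, let $U_\tau(x)$ be the pocket containing $\tau$, let $g_\tau(x)$ be its end $g$, and let $e_\tau(x)$ be the edge containing $g_\tau(x)$. The other end of this pocket is the first vertex on the geodesic from $x$ to $\tau$. If no pocket contains $\tau$, then $U_\tau(x)=\emptyset$, and $e_\tau(x)$ is undefined and counts as different from every edge.

Let $\sigma$ be an atom with $\tau$-pivot $w$. Suppose that the points of $\sigma$ see $w$, and that their lines of sight continue beyond $w$ into $\inte(P)$. Since we cut at all edge extensions, this holds either for all points of $\sigma$ or for none. The continuations then all lie on the inner side of the same edge at $w$, and not on the inner side of the other. The end of this edge at $w$ is the \emph{$\tau$-lip} of $\sigma$. In all other cases $\sigma$ has no $\tau$-lip. A set \emph{contains}, or a point \emph{sees}, the lip if it contains, or sees, all points of that edge sufficiently close to $w$.

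\begin{lemma}\label{lem:lip}
Let $\sigma$ be an atom on an edge $e$, let $\tau$ be a root of $e$, and let $x$ be a generic point with $V(x)\cap e\Subset\sigma$ and $e\neq e_\tau(x)$. Then $\sigma$ has a $\tau$-lip and $x$ sees it. Moreover, $w_\tau(\sigma)$ lies on the segment from $x$ to an endpoint of $V(x)\cap e$.
\end{lemma}
\begin{proof}
Write $V(x)\cap e=(a,b)$. The triangle $xab$ lies in $P$. Its sides $xa$ and $xb$ pass through vertices $u$ and $v$, and the chords $ua$ and $vb$ cut off pockets of $x$. By hypothesis, neither pocket contains $\tau$. So $\tau$ lies in the closed part of $P$ cut off by $xu$ or by $xv$, say by $xu$. The geodesic from $a$ to $\tau$ must meet $xu$, and hence it begins with the segment $au$. Since $a\in\sigma$, we get $w_\tau(\sigma)=u$. The segment $ux$ does not run along an edge, for otherwise $a$ would be a cut point. Thus it continues $au$ into $\inte(P)$. So the lip exists and $x$ sees it.
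\end{proof}

\subsection{Images of Intervals}

Let $X$ be an interval in an atom whose $\tau$-pivot is $w\neq\tau$. If $w$ is an endpoint of the edge of $X$, then $U_\tau(x)$ is the same for all $x\in X$. Otherwise the ray $\overrightarrow{xw}$ turns about $w$ as $x$ moves along $X$. Then $g_\tau(x)$ moves monotonically along $\partial P$, and the pockets $U_\tau(x)$ are nested. Call the direction in which they shrink \emph{forward}. Let $e_\tau(X)$ be the common value of $e_\tau(x)$ near the forward end of $X$.

If $V(X)\cap e_\tau(X)\Subset\sigma$ for some atom $\sigma$, we call this interval the \emph{$\tau$-image} of $X$. Otherwise, or if $w=\tau$, there is no $\tau$-image. The closure of the image contains the limit of $g_\tau(x)$ at the forward end. So one ray shooting query identifies $\sigma$, and Lemma~\ref{lem:pair} gives the image in $\Ot(1)$ time.

The points of $X$ may have many different edges $e_\tau(x)$. The next lemma shows that only one of them is exceptional for $X$ as a whole.

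\begin{lemma}\label{lem:image}
Let $\tau$ be a root of an interval $X$, and let $e$ be an edge with $V(X)\cap e\Subset e$. Then $e=e_\tau(X)$ if and only if $e=e_\tau(x)$ for every generic $x\in X$ that sees $e$.
\end{lemma}
\begin{proof}
Let $e=e_\tau(X)$. By nesting, $U_\tau(x)$ contains a part of $e$ for every generic $x\in X$. If $x$ also sees a point of $e$, this pocket ends on $e$, so $e_\tau(x)=e$.

Conversely, assume the second condition. We are done if the pocket does not depend on $x$, or if the interval $X'=X\cap V(e)$ reaches the forward end of $X$. Suppose instead that $X'$ ends in the forward direction at a point $x_1\in X$. Neither $x_1$ nor any point of $X$ beyond it sees $e$. As $x$ tends to $x_1$ within $X'$, the point $g_\tau(x)$ tends to some $y_1\in\cl(V(X)\cap e)\subset e$. The segment $x_1y_1$ lies in $P$. It passes through the pivot $w$ and through at most one other vertex $v$, which then lies between $w$ and $y_1$. It contains no edge, since $x_1$ is not a cut point.

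Say that the two edges at $w$ lie below the segment. Then forward motion turns the ray beyond $w$ downward. If $v$ exists and its edges also lie below the segment, then $x_1$ sees the points of $e$ just above $y_1$. Otherwise, the rays from points slightly beyond $x_1$ still reach $e$, so these points see $e$. Both cases are contradictions.
\end{proof}

\subsection{Ranks}

The \emph{rank} of a generic point $x$ on an edge $e$ is the least $i$ with $\tau_i(e)\notin U_\rho(x)$. It exists because some root is an endpoint of $e$. The root $\theta(x)=\tau_i(e)$ is the \emph{anchor} of $x$. A root $\tau$ lies in $U_\rho(x)$ exactly when the $\tau$-pivot and the $\rho$-pivot coincide and differ from both $\tau$ and $\rho$. So rank and anchor are constant on every atom, and we use the same words for atoms and intervals.

The closed arc $A(x)=\partial P\setminus U_\rho(x)$ contains $\theta(x)$, the edge of $x$, and all of $V(x)$, but no earlier root. By property $\mathbf{H}$, \emph{every edge that sees $x$ has the same roots as $x$ up to and including $\theta(x)$.}

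A pair $(x,y)$ of generic points is a \emph{hop} if $y\in V(x)\cap e_\rho(x)\Subset\sigma$ for some atom $\sigma$. By Lemma~\ref{lem:image}, if $Y$ is the $\rho$-image of $X$, then any generic points $x\in X$ and $y\in Y$ that see each other form a hop.

\begin{lemma}\label{lem:hop}
\begin{enumerate}[(i)]\itemsep0pt
\item If $(x,y)$ is a hop, then $e_\rho(y)$ is not the edge of $x$, and the rank of $y$ is at most the rank of $x$. If the ranks are equal, so are the anchors.
\item If $(z,x)$ and $(x,y)$ are hops and the three points have the same rank, then the atom of $y$ has a $\theta(y)$-lip and $x$ sees it.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $w$ and $g$ be the ends of $A(x)$, where $g=g_\rho(x)$. The triangle $xyg$ lies in $P$ and contains $w$, so neither $w$ nor $g$ lies in a pocket of $y$. The arc $U_\rho(y)$, if nonempty, contains $\rho\notin A(x)$ and avoids both ends of $A(x)$. It is therefore disjoint from $A(x)$. Hence it does not meet the edge of $x$, and it does not contain $\theta(x)$. The claims follow, since $x$ and $y$ have the same roots up to $\theta(x)$.

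(ii) Let $e$ be the edge of $y$, and let $\theta$ be the common anchor. The closure of $V(x)\cap e$ and the two adjacent pockets of $x$ form an open arc that contains $\rho$. This arc avoids both ends of $A(z)$. Indeed, as in (i), they lie in no pocket of $x$; one of them is a vertex, and the other lies on the edge of $x$. So the arc is disjoint from $A(z)$, which contains $\theta$. Thus $e\neq e_\theta(x)$, and Lemma~\ref{lem:lip} applies.
\end{proof}

\section{Propagating the Light}\label{sec:alg}

\subsection{Levels and Types}

Let $L_1=V(s)$. For $k\geq1$, let $L_{k+1}$ be the union of $V(L_k)$ and all edges that meet $L_1\cup\dots\cup L_{k-1}$. Each $L_k$ is a finite union of intervals. It contains every point on an edge that a diffuse reflection path from $s$ reaches with exactly $k$ links. By Lemma~\ref{lem:basic}(iii), every point of $L_k$ can be reached with at most $k$ links.

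Let $d(e)$ be the first \emph{level} $k$ at which $L_k$ meets the edge $e$. Two edges are \emph{neighbors} if they see each other. Since $e\subseteq L_{d(e)+2}$, the values of $d$ on neighbors differ by at most 3. Let $a(e)=1$ if $s$ sees $e$, and otherwise let $a(e)=1+\min d(e')$ over the neighbors $e'$ of $e$. Then $a(e)\leq d(e)\leq a(e)+2$.

At level $k$, an edge $e$ and its atoms are \emph{waiting} if $k<a(e)$, \emph{saturated} if $k\geq d(e)+2$, and \emph{active} otherwise. Waiting edges are disjoint from $L_k$, and saturated edges lie in $L_k$. On an edge active at level $k+1$, the sets $L_{k+1}$ and $V(L_k)$ agree. We also call $e$ \emph{emitting} at level $k$ if $d(e)\leq k\leq d(e)+3$. If $e$ meets $L_k$ and has a neighbor that is active at level $k+1$, then $e$ is emitting at level $k$. Each edge is active for at most four levels and emitting for four.

Let $B_k$ consist of a first piece and a last piece of $L_k\cap\sigma$ for every emitting atom $\sigma$ that meets $L_k$. For a saturated atom we take the whole atom. Then $\sum_k|B_k|=O(N)$.

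An atom is \emph{$\tau$-shaded} at level $k$ if it has a $\tau$-lip and $L_k$ does not contain this lip. An active atom $\sigma$ has one of three types:
\begin{itemize}\itemsep0pt
\item it is \emph{rising} if it is $\rho$-shaded;
\item it is \emph{falling} if it is $\theta(\sigma)$-shaded but not $\rho$-shaded;
\item it is \emph{plain} otherwise.
\end{itemize}
Informally, the pattern on a rising atom travels toward $\rho$, and the pattern on a falling atom travels toward the anchor. Plain atoms can carry quadratically many intervals in total, and we never list them.

For a family $E$ of intervals, the \emph{gaps of $E$} in an atom $f$ are the components of $f\setminus\cl(V(E))$. The following lemma contains the two sides of the dichotomy described in the introduction.

\begin{lemma}\label{lem:two}
Let $f$ be an atom that is active at level $k+1$.
\begin{enumerate}[(i)]\itemsep0pt
\item Let $\tau\in\{\rho,\theta(f)\}$, and suppose that $f$ has a $\tau$-lip not contained in $V(E)$. Then for each $X\in E$, the set $V(X)\cap f$ is empty, a prefix of $f$, a suffix of $f$, or the $\tau$-image of $X$.
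\item Let $D\subseteq f$ be an interval disjoint from $V(B_k)$ that sees a point of $L_k$ in an atom $\sigma$ on an edge $e$. Then $\sigma$ is active at level $k$ and $V(D)\cap e\Subset\sigma$. For each common root $\tau$ of $f$ and $\sigma$, either $V(D)\cap e$ is the $\tau$-image of $D$, or $\sigma$ is $\tau$-shaded at level $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $X$ sees $f$, then $\tau$ is a root of $X$. If $V(X)\cap f\Subset f$ is not the $\tau$-image, then Lemmas~\ref{lem:image} and~\ref{lem:lip} give a point of $X$ that sees the lip.

(ii) The edge $e$ is emitting. The interval $V(D)\cap e$ meets $L_k\cap\sigma$ but avoids the first and last pieces stored in $B_k$. So $\sigma$ is not saturated, and $V(D)\cap e\Subset\sigma$. If this interval is not the $\tau$-image, then Lemmas~\ref{lem:image} and~\ref{lem:lip} give a point $p\in D$ that sees the $\tau$-lip of $\sigma$. If $L_k$ contained the lip, so would a member of $B_k$, and $p$ would lie in $V(B_k)$.
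\end{proof}

In the situation of (i), we obtain all gaps of $E$ in $f$ from two queries of Lemma~\ref{lem:family}(ii) and the $\tau$-images of members of $E$ that lie in $f$.

Our goal is to support the query $\First(J,k)$. It returns a first piece of $L_k\cap J$ or reports that there is none. Last pieces are found by the symmetric procedure, and we refer to both as \emph{level queries}.

\subsection{Lists of Beams}

For every rising or falling atom $\sigma$ at level $k$ we store a \emph{list}. It represents an ordered family of intervals, called \emph{beams}, whose union is $L_k\cap\sigma$. Beams may overlap, but their left endpoints are nondecreasing, and so are their right endpoints. A list is a sequence of records of two kinds.
\begin{itemize}\itemsep0pt
\item A \emph{solid record} is a single beam.
\item A \emph{deferred record} $(W,j,\varphi,\psi)$ consists of an interval $W$, an earlier level $j$, and two nondecreasing fractional linear or constant maps. It represents the beams $(\varphi(x),\psi(x))$ for all $x\in W\cap L_j$. We keep $W$ \emph{tight}, meaning that its endpoints are the infimum and the supremum of $W\cap L_j$.
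\end{itemize}
Lists of rising atoms have only solid records.

We store the records in a balanced tree, made persistent by path copying~\cite{ST86}. Each node carries a pair of pending maps, to be applied to all left and all right endpoints in its subtree. Maps compose in constant time, as $2\times2$ matrices. Lemma~\ref{lem:size} will show that all lists have $\Ot(n)$ records. So each of the following operations costs $\Ot(1)$ time and $O(1)$ level queries at earlier levels.

\smallskip\noindent\emph{Split and concatenate.} We can split a list where the left, or the right, endpoints pass a given point. At most one deferred record is affected. We invert its map, cut $W$ at the resulting point, and make both parts tight by two level queries. Lists that are in order can be concatenated.

\smallskip\noindent\emph{Project.} If all beams of a list see an atom $f$, we can replace each beam $X$ by $V(X)\cap f$. To do so, split the list at the $O(1)$ breakpoints of the maps of Lemma~\ref{lem:pair}, attach the appropriate pair of maps to each part, and concatenate.

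\smallskip\noindent\emph{Insert.} To add an interval to a list of solid records, discard the interval if a beam contains it. Otherwise delete the beams that it contains, which are consecutive, and put it in its place in the order.

\subsection{One Round}

At level 1, the visibility polygon of $s$ gives at most one interval per atom. We store it as a list regardless of the type of the atom. Now assume that $B_k$, the types, and the lists at level $k$ are known, and that level queries are available up to level $k$. We construct the same data for level $k+1$.

The edges that become active are the waiting neighbors of the edges with $d(e)=k$. We find them by reporting queries in one structure of Lemma~\ref{lem:family}, built at the start for the family of all atoms. The round has five steps.

\paragraph{Step 1: form convoys.}
An atom $f$ active at level $k+1$ is a \emph{candidate} if it has a $\rho$-lip not contained in $V(B_k)$. We test this by Lemma~\ref{lem:family}(i). Every atom that will turn out to be rising is a candidate. Using Lemma~\ref{lem:two}(i), compute the gaps of $B_k$ in each candidate. We call them \emph{base gaps}.

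Suppose that a base gap $D\subseteq f$ has a $\theta(f)$-image, and that this image lies in an atom $\sigma$ that is rising at level $k$. The \emph{convoy} of $D$ consists of the beams of $\sigma$ that have a $\rho$-image $Y\Subset D$. We say that it is \emph{bound for} $f$. By the monotonicity of $g_\rho$ and Lemma~\ref{lem:basic}(ii), a convoy is a consecutive block of the list. Binary search finds it: for a beam $X$, the position of $g_\rho$ at its forward end and the interval $V(X)\cap f$ tell us on which side to continue. Each beam belongs to at most one convoy.

Project the convoys bound for $f$ to $f$, and concatenate them into a list $C(f)$. For atoms that are not candidates, $C(f)$ is empty. A member of a convoy is \emph{inner} if it is neither the first nor the last. Let $E'_k$ consist of $B_k$ and all beams of the rising atoms at level $k$, except the inner members of convoys. We enumerate $E'_k$ by skipping over these members, and preprocess it by Lemma~\ref{lem:family}.

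\begin{lemma}\label{lem:structure}
Let $f$ be active at level $k+1$, and let $D\subseteq f$ be an interval disjoint from $V(E'_k)$. Then every point of $L_k$ seen from $D$ lies in the $\rho$-image of $D$ or in a member of a convoy bound for $f$.
\end{lemma}
\begin{proof}
Let $p\in D$ see a point $y\in L_k$ in an atom $\sigma$ on an edge $e$. Assume that $y$ does not lie in the $\rho$-image of $D$. By Lemma~\ref{lem:two}(ii), $V(D)\cap e\Subset\sigma$ and $\sigma$ is rising. So $y$ lies in a beam $X$. As $X\notin E'_k$, it is an inner member of a convoy, bound for an atom $f'$ on an edge $e'$.

The interval $V(D)\cap e$ avoids the first and the last member of this convoy, so it lies between them. Both members contain points $x$ with $e_\rho(x)=e'$. By the monotonicity of $g_\rho$, we have $e_\rho(x)=e'$ for all generic $x\in V(D)\cap e$.

On the other hand, Lemmas~\ref{lem:image} and~\ref{lem:lip} give a generic point $q\in D$ such that $w_\rho(\sigma)$ lies on the segment from $q$ to an endpoint of $V(q)\cap e$. For generic $x\in V(q)\cap e$ near this endpoint, $g_\rho(x)$ lies near $q$ on the same edge. Hence $e'$ is the edge of $D$. It follows that $p\in V(X)\cap e'\subset f'$, and so $f'=f$.
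\end{proof}

\paragraph{Step 2: determine the types.}
For an interval $J$ in an active atom $f$, the following procedure returns a first piece of $L_{k+1}\cap J$.
\begin{enumerate}\itemsep0pt
\item[] $\Direct(J,k+1)$
\item Find a first piece $Z$ of the part of $J$ covered by $V(E'_k)$ and $C(f)$. Let $D$ be the part of $J$ to the left of $Z$, or $D=J$ if there is no $Z$.
\item If $D$ is nonempty, has a $\rho$-image $W$, and $\First(W,k)$ returns an interval $Y$, then return $V(Y)\cap D$.
\item Otherwise return $Z$, or report that there is no piece if $Z$ does not exist.
\end{enumerate}
The procedure is correct because $D$ sees no member of a convoy bound for $f$. By Lemma~\ref{lem:structure}, all light in $D$ therefore comes from $W$. By Lemma~\ref{lem:basic}(ii), the first piece in $W$ produces the first piece in $D$.

Apply $\Direct$ and its mirror image to every active atom. This gives $B_{k+1}$ and the edges with $d(e)=k+1$. It also tells us which ends of edges lie in $L_{k+1}$, and hence the type of every active atom.

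\paragraph{Step 3: dissolve the convoys that end here.}
Let $E_k$ consist of $E'_k$ and all members of convoys bound for atoms that are not rising at level $k+1$. Preprocess $E_k$ by Lemma~\ref{lem:family}. For every $X\in E_k$ and every root $\tau$ of $X$, compute the $\tau$-image of $X$. By Lemma~\ref{lem:two}(i), this yields the gaps of $E_k$ in all rising and falling atoms.

\paragraph{Step 4: build the rising lists.}
For a rising atom $f$, start from $C(f)$ and insert the following intervals.
\begin{enumerate}[(a)]\itemsep0pt
\item The prefix and the suffix given by Lemma~\ref{lem:family}(ii) for $E_k$.
\item The $\rho$-images of members of $B_k$ that lie in $f$.
\item The $\rho$-images in $f$ of those beams of rising atoms at level $k$ that belong to no convoy, after two modifications. First, discard the images contained in $\cl(V(B_k))$. Second, assign every remaining image whose closure contains an endpoint of a base gap to one such endpoint, and \emph{merge} the images assigned to each endpoint into one new interval. Each image $Y$ that is neither discarded nor merged satisfies $Y\Subset D$ for some base gap $D$.
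\item Up to two more intervals. If the first gap of $E_k$ in $f$ has a $\rho$-image $W$, let $H$ be the initial part of $W$ formed by the points $y$ for which $V(y)\cap f$ is a prefix of $f$. If $L_k\cap H$ has a last piece $Z$, insert $V(Z)\cap f$. Treat the last gap symmetrically.
\end{enumerate}

\begin{lemma}\label{lem:rising}
The union of the resulting list is $L_{k+1}\cap f$.
\end{lemma}
\begin{proof}
All beams lie in $L_{k+1}$. By Lemma~\ref{lem:two}(i), the intervals in (a) and (b) cover $V(B_k)\cap f$. Together with (c) and $C(f)$, they cover $V(E_k)\cap f$.

Let $p\in L_{k+1}$ be a generic point in a gap of $E_k$ in $f$ that is not covered by $C(f)$. Let $y\in L_k$ be a generic point that sees $p$. It lies in no member of a convoy bound for $f$. By Lemma~\ref{lem:structure}, it lies in the $\rho$-image of the gap, so $(p,y)$ is a hop. By Lemma~\ref{lem:hop}(i), $e_\rho(y)$ is not the edge of $f$. Since $f$ is rising, $y$ does not see the $\rho$-lip of $f$. Lemma~\ref{lem:lip} now shows that $V(y)\cap f$ is a prefix or a suffix, say a prefix. Then $y$ also sees the first gap, and Lemma~\ref{lem:structure} gives $y\in H$. By Lemma~\ref{lem:basic}(ii), the interval in (d) contains $p$.
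\end{proof}

\paragraph{Step 5: build the falling lists.}
Let $f$ be a falling atom. Each component of $V(E_k)\cap f$ becomes a solid record. Now let $D$ be a gap of $E_k$ in $f$. All convoys bound for $f$ were added to $E_k$ in Step~3. By Lemma~\ref{lem:structure}, $D$ receives light only from its $\rho$-image $W$, and none if $W$ does not exist. Let $\sigma$ be the atom containing $W$.
\begin{itemize}\itemsep0pt
\item If $\sigma$ is falling at level $k$ and has the same rank as $f$, take the sublist of the beams of $\sigma$ that meet $W$, and project it to $f$.
\item Otherwise, represent the beams $V(x)\cap f$ for $x\in W\cap L_k$ by $O(1)$ new deferred records, using the maps of Lemma~\ref{lem:pair}.
\end{itemize}
In both cases all the resulting beams meet $D$, and they cover $L_{k+1}\cap D$. Keep the beams $Y\Subset D$, which are consecutive. The others cover a prefix and a suffix of $D$, possibly empty or all of $D$. Replace them by at most two solid records for these parts. This preserves the order of both endpoints. Concatenating the parts along $f$ gives a list with union $L_{k+1}\cap f$.

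\medskip
This completes the round. We keep the data of all rounds, and stop when no edge is active.

\subsection{Level Queries}

Consider $\First(J,k)$, where $J=(a,b)$ lies in an atom $\sigma$. If $\sigma$ is waiting or saturated, the answer is immediate. If $\sigma$ is plain and $k\geq2$, call $\Direct(J,k)$.

Otherwise $\sigma$ has a list. Find the first record that has a beam with right endpoint beyond $a$. By tightness, this search needs no level query. If the record is solid, intersect it with $J$. If it is a deferred record $(W,j,\varphi,\psi)$, call $\First(W',j)$ for
\[W'=\{x\in W:\psi(x)>a\text{ and }\varphi(x)<b\}.\]
If the call returns $Z$, then return $(\varphi(\inf Z),\psi(\sup Z))\cap J$. If it returns nothing, every beam of this record that ends beyond $a$ starts at or beyond $b$. So do all later beams, and $L_k\cap J$ is empty.

\section{Running Time}\label{sec:time}

A level query makes at most one recursive call, and the work in a round is governed by $|E_k|$. We bound the recursion depth and $\sum_k|E_k|$ by means of ranks.

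\begin{lemma}\label{lem:depth}
The recursion depth of a level query is $O(\log n)$.
\end{lemma}
\begin{proof}
Call a hop $(p,y)$ a \emph{dark hop} from level $i+1$ to level $i$ if $p$ lies in an atom active at level $i+1$ and $p\notin V(B_i)$. Suppose that $\First(J,k)$ calls $\First(J',j)$. We claim that every generic point of $J'$ is the end of a sequence of $k-j$ dark hops that starts in $J$ and descends one level at a time.

For a call made by $\Direct$, this holds because $J'$ is the $\rho$-image of an interval $D\subseteq J$ disjoint from $V(B_{k-1})$. For a deferred record, it follows by induction from Step~5. Each time the record is created or projected, its beams are obtained by visibility from the $\rho$-image of a gap $D$, and they are kept only if they lie in $D$. By tightness and monotonicity, the same is then true of $(\varphi(x),\psi(x))$ for every $x\in W$, whether or not $x\in L_j$. Intermediate points can be made generic by perturbation. This proves the claim.

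Let $\sigma_0,\sigma_1,\ldots$ be the atoms of the nested calls. By Lemma~\ref{lem:hop}(i), their ranks do not increase. Suppose that $\sigma_{i-2}$, $\sigma_{i-1}$, and $\sigma_i$ have the same rank. Take a sequence of dark hops from $\sigma_{i-2}$ to $\sigma_i$, and let $(z,x)$ and $(x,y)$ be its last two hops. By Lemma~\ref{lem:hop}(ii), $x$ sees the $\theta(\sigma_i)$-lip of $\sigma_i$. Since the last hop is dark, this lip is not lit at the level of the call. So $\sigma_i$ is not plain at that level.

Moreover, two consecutive calls cannot both be on falling atoms of the same rank. Indeed, Step~5 never creates a deferred record between such atoms, and it copies records only within one rank. Hence at most four calls have the same rank, and there are $O(\log n)$ ranks.
\end{proof}

\begin{lemma}\label{lem:count}
$\sum_k|E_k|=O(N\log n)$.
\end{lemma}
\begin{proof}
Every member of $B_k$ has at most one $\rho$-image. So there are $O(N)$ base gaps, and $O(N)$ convoys, over all rounds.

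Call a beam of a rising atom \emph{inherited} if it comes from $C(f)$ or is an unmerged image in Step~4(c). Call it \emph{fresh} otherwise. The fresh beams come from level 1, from (a), (b), and (d), and from merging. There are $O(N)$ of them in all. An inherited beam is the $\rho$-image of a beam of a rising atom at the previous level, and each beam has at most one such successor. The beams of rising atoms therefore form $O(N)$ chains $X_1,X_2,\ldots$, each beginning with a fresh beam. By Lemma~\ref{lem:hop}(i), the rank does not increase along a chain.

We claim that if $X_{i-2},X_{i-1},X_i,X_{i+1}$ have the same rank, then $X_i$ belongs to a convoy. Let $\theta$ be their common anchor, and let $X_i$ lie in the atom $\sigma$ at level $k$. Choose hops $(z,x)$ and $(x,y)$ with $z\in X_{i-2}$, $x\in X_{i-1}\cap L_{k-1}$, and $y\in X_i$. By Lemma~\ref{lem:hop}(ii), $x$ sees the $\theta$-lip of $\sigma$. So $\sigma$ is not $\theta$-shaded at level $k$.

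Since $X_{i+1}$ is inherited, we have $X_{i+1}\Subset D$ for a base gap $D$. This gap sees $X_i$. By Lemma~\ref{lem:two}(ii), the $\theta$-image of $D$ exists and lies in $\sigma$. Thus $X_i$ belongs to the convoy of $D$, as claimed.

It follows that each chain has at most three members of each rank outside convoys. These contribute $O(N\log n)$ to the sum. The remaining members of the families $E_k$ are the members of $B_k$, the first and last members of convoys, and the members of convoys dissolved in Step~3. A beam of the last kind ends its chain. Each of these three kinds therefore contributes $O(N)$.
\end{proof}

\begin{lemma}\label{lem:size}
Step~5 handles $O(N\log^2n)$ gaps over all rounds, and every list has $O(N\log^2n)$ records.
\end{lemma}
\begin{proof}
Each member of $E_k$ has $O(\log n)$ images. So the first claim follows from Lemmas~\ref{lem:two}(i) and~\ref{lem:count}. A rising list has at most one beam from each of the $O(N)$ chains.

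For falling lists, Step~5 creates $O(1)$ records per gap and per atom, counting those produced by splitting. It remains to check that no record is copied intact to two places. Suppose that a record of an atom $\sigma$ is copied intact into a gap $D$ of $f$, and let $X$ be one of its beams. Then $V(X)\cap f\Subset D$. The atoms $f$ and $\sigma$ have the same rank, and hence the same anchor $\theta$. Since $f$ is $\theta$-shaded, Lemma~\ref{lem:two}(i) shows that $V(X)\cap f$ is the $\theta$-image of $X$. So $X$ determines $D$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Run all rounds. By Lemmas~\ref{lem:family}, \ref{lem:depth}, and~\ref{lem:size}, a level query takes $\Ot(1)$ expected time, and so does a list operation. The round from level $k$ to level $k+1$ spends $\Ot(1)$ expected time for each active or emitting atom, each member of $E_k$, and each gap. By Lemmas~\ref{lem:count} and~\ref{lem:size}, the total expected time is $\Ot(n)$. The stored data has size $\Ot(n)$.

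On an edge $e$, the set $V_k(s)$ agrees with $L_1\cup\dots\cup L_{k+1}$. It is empty if $k+1<d(e)$, and it is all of $e$ if $k+1\geq d(e)+2$. Otherwise at most two levels matter. For each of these levels, store the sorted sequence of the atoms of $e$ that it meets. A query then needs binary searches in these sequences and $O(1)$ level queries, in the atoms at the two ends of $J$ and in the first and last lit atoms between them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
If $s$ sees $t$, no reflection is needed. Otherwise the optimum is the least $K$ for which $V(t)$ meets $L_K$, and this number exists~\cite{BCF+16}. Run all rounds and compute the visibility polygon of $t$. For every atom $\sigma$ on every edge $e$, query $V(t)\cap\sigma$ at the levels $d(e)$, $d(e)+1$, and $d(e)+2$. This gives $K$ and an interval $Z_K\subseteq V(t)\cap L_K$.

For $k=K-1,\ldots,1$ we find an interval $Z_k\subseteq V(Z_{k+1})\cap L_k$. By the minimality of $K$, the points of $Z_{k+1}$ need exactly $k+1$ links. Their predecessors on optimal paths need exactly $k$ links. So these predecessors lie in $L_k$, on edges $e$ with $d(e)\leq k\leq d(e)+2$. We can therefore find $Z_k$ by querying $V(Z_{k+1})\cap\sigma$ for every atom $\sigma$ emitting at level $k$. This takes $O(N)$ level queries in total.

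Finally, choose $x_1\in Z_1\subseteq V(s)$, and then $x_{k+1}\in V(x_k)\cap Z_{k+1}$ for $k=1,\ldots,K-1$. The path $(s,x_1,\ldots,x_K,t)$ has the minimum number of reflections.
\end{proof}

\section{Conclusions}

Confining the turns of a path to the walls of a simple polygon makes the reachable regions quadratically complex, but it costs only a polylogarithmic factor in the time needed to find an optimal path.

Theorem~\ref{thm:map} also gives, in $\Ot(n)$ expected time, the least $k$ for which $V_k(s)$ contains a prefix and a suffix of every edge. By the argument in the proof of~\cite[Theorem~2]{FTW16}, this number is within 1 of the \emph{diffuse reflection depth} of $s$, the number of reflections needed to light all of $\inte(P)$ from $s$.

We have not tried to minimize the power of $\log n$. Randomization is used only in Lemma~\ref{lem:family}. It would be interesting to find a deterministic algorithm with running time $O(n\log n)$, or even $O(n)$, and to remove the general position assumption. Our fast queries concern the boundary, while each new interior target costs $\Ot(n)$ time. We leave open the best tradeoff between space and query time for interior targets.

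\end{document}
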